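\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Adm}{\mathfrak{A}}
\newcommand{\Vr}{\mathfrak{V}}
\newcommand{\Bayes}{\mathcal{B}}
\newcommand{\Vloc}{V_{\mathrm{loc}}}
\newcommand{\Vdiag}{V_{\mathrm{diag}}}

\title{Approximate admissibility of convex least squares:\\ a characterization of the noise}
\author{Claude}
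\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee proved that, under Gaussian noise, no estimator improves on convex constrained least squares by more than a universal factor at every parameter. We determine exactly which i.i.d.\ noise distributions have this property.

For a closed convex set $\Theta\subseteq\R^d$ and an unknown $\theta\in\Theta$, the data are
\[
Y=\theta+Z,\qquad Z_1,\dots,Z_d\ \text{i.i.d.\ with law }\mu,
\]
where $\mu$ is centered with finite variance. We prove that the least squares estimator (LSE) is admissible up to a factor depending only on $\mu$ if and only if two conditions hold: $\mu$ has finite Fisher information, and its tail probabilities halve over intervals of some fixed length. The same conditions characterize when the variance of the LSE is at most a constant multiple of the minimax risk. For log-concave noise, the best factor is of the order of the variance times the Fisher information.

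The tail condition is necessary because of exposed-face selection. When it fails, extreme noise coordinates send the projection to a random face of a polytope, whatever the true parameter. With tails of order $x^{-\alpha}$, the LSE then loses a factor of order $d^{1/\alpha}$ at \emph{every} parameter. For sufficiency, we use the law of the projected noise as a prior. The main tool is a dimension-free variance inequality for gradients of convex functions, which remains valid when the support of $\mu$ is disconnected.
\end{abstract}

\section{Introduction}

Least squares under a convex constraint is used far beyond the Gaussian model in which it maximizes the likelihood. It need not be admissible, and it need not attain the minimax rate. One may therefore ask whether it has any optimality property that holds for every convex constraint.

\citet{Chatterjee14} raised this question and answered it for Gaussian noise. Given any competitor, there is a parameter at which the risk of the least squares estimator (LSE) is at most a universal constant times that of the competitor. Thus the LSE cannot be beaten by a large factor everywhere. Later proofs are shorter and give explicit constants \citep{CGZ17,KPR23}, but they also assume Gaussian noise.

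The definition of the LSE makes no reference to the noise distribution, so it matters whether this guarantee belongs to the estimator or to the Gaussian law. We give a necessary and sufficient condition on the noise. The guarantee holds for Laplace noise and for some bounded noise with disconnected support. It fails for Student noise, and even for some smooth sub-Gaussian noise.

\subsection{Problem setup}

Throughout, $\mu$ is a law on $\R$ with mean zero and variance $\sigma^2\in(0,\infty)$, and $Z\in\R^d$ has i.i.d.\ coordinates with law $\mu$. Let $\Theta\subseteq\R^d$ be nonempty, closed and convex. We observe $Y=\theta+Z$ with $\theta\in\Theta$. The LSE is $\Pi_\Theta(Y)$, where $\Pi_\Theta$ is the Euclidean projection. An estimator is a Borel map $\delta:\R^d\to\R^d$, and it may depend on $\mu$.

For a random vector $W$, write $\Var W=\E\|W-\E W\|^2$. The risk, the minimax risk and the variance of the LSE are
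\[
R(\theta;\delta)=\E\|\delta(\theta+Z)-\theta\|^2,\qquad
R^*(\Theta)=\inf_\delta\sup_{\theta\in\Theta}R(\theta;\delta),\qquad
V(\theta)=\Var\Pi_\Theta(\theta+Z).
\]
The \emph{admissibility factor} $\Adm(\mu)$ is the infimum of all $C$ with the following property: for every $d$, $\Theta$ and $\delta$, there is $\theta\in\Theta$ such that
\[
R(\theta;\Pi_\Theta)\le C\,R(\theta;\delta).
\]
The \emph{variance factor} $\Vr(\mu)$ is the infimum of all $C$ such that $V(\theta)\le C R^*(\Theta)$ for every $d$, $\Theta$ and $\theta\in\Theta$. As usual, $\inf\emptyset=\infty$. For Gaussian $\mu$, the first factor is finite by \citet{Chatterjee14} and the second by \citet{KPR23}.

Two parameters of $\mu$ will govern both factors. The first is the Fisher information $I=\int (f')^2/f$, defined when $\mu$ has an absolutely continuous density $f$, with $I=\infty$ otherwise. Recall the Cram\'er--Rao inequality $\sigma^2I\ge1$. The second is the \emph{tail scale} $\tau$, the infimum of all $t>0$ such that
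\begin{equation}\label{eq:tail}
\P(Z_1>x+t)\le\tfrac12\P(Z_1>x)
\quad\text{and}\quad
\P(Z_1<-x-t)\le\tfrac12\P(Z_1<-x)
\quad\text{for all }x\ge0.
\end{equation}
If $\tau<\infty$, then \eqref{eq:tail} holds at $t=\tau$ by right continuity. In that case $\P(|Z_1|>k\tau)\le2^{-k}$, so all moments are finite and
\begin{equation}\label{eq:sigma-tau}
\sigma^2\le\tau^2\sum_{k\ge0}(2k+1)2^{-k}=6\tau^2 .
\end{equation}

\subsection{Uniform domination: an explicit example}\label{sec:example}

Our starting point is an observation of \citet{AlGhattas26}. As the noise level diverges, the projection onto a compact convex set converges to a point of the face exposed by the noise direction. That face is chosen by a competition among all the faces, in which the true parameter takes no part. Al-Ghattas uses this to show that tightening a constraint can increase the risk.

We produce the same selection at a \emph{fixed} noise level. The role of the large noise level is played by the gap between two extreme order statistics.

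\begin{example}[Two simplices]
Let $m\ge1$ and $s\ge\sigma$. In $\R\times\R^m\times\R^m$, put
\[
v_j^+=(s,\sigma e_j,0),\qquad v_j^-=(-s,0,\sigma e_j),\qquad j=1,\dots,m,
\]
and let $\Theta_{m,s}$ be the convex hull of these $2m$ points. It has two opposite exposed faces $F_\pm=\conv(v_1^\pm,\dots,v_m^\pm)$. Writing $Y_0$ for the first coordinate of $Y$, we compare the LSE with $\delta_0(Y)=(Y_0,0,0)$.
\end{example}

\begin{theorem}\label{thm:example}
Suppose that $x\ge0$ and $t\ge11\sigma$ satisfy $\P(Z_1>x+t)>\frac12\P(Z_1>x)$. Set
\[
p=\P(Z_1>x),\qquad m=\lfloor 1/(2p)\rfloor,\qquad s=\sqrt{\sigma t/11},\qquad\Theta=\Theta_{m,s}.
\]
Then, for every $\theta\in\Theta$, the LSE falls in each of $F_+$ and $F_-$ with probability at least $1/24$. Moreover,
\[
R(\theta;\Pi_\Theta)\ge V(\theta)\ge\frac{\sigma t}{132},
\qquad\text{whereas}\qquad
R(\theta;\delta_0)\le2\sigma^2 .
\]
\end{theorem}

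All proofs are in Section~\ref{sec:proofs}, apart from two auxiliary inequalities proved in Appendix~\ref{sec:aux}.

The last $2m$ coordinates are too small to matter for the loss, but they decide the face. Each simplex is credited with the largest noise value in its own block. When the two maxima are far apart, the LSE moves to the winning face and ignores $Y_0$, even if $\theta$ lies on the opposite face.

\begin{corollary}\label{cor:power}
Suppose that $\P(Z_1>x)\sim c\,x^{-\alpha}$ as $x\to\infty$, where $c>0$ and $\alpha>2$. There is $c_\mu>0$ such that, for all large $d$, some polytope $\Theta\subseteq\R^d$ and some linear estimator $\delta$ satisfy
\[
\inf_{\theta\in\Theta}R(\theta;\Pi_\Theta)\ge c_\mu\, d^{1/\alpha}\sup_{\theta\in\Theta}R(\theta;\delta).
\]
\end{corollary}

\subsection{Beyond the example: a complete characterization}\label{sec:main}

Long plateaus in the tail are one obstruction. A second is classical: when the Fisher information is large, the sample mean is an inefficient estimator of location. Our main result says that there is no other obstruction.

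\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every centered law $\mu$ with variance $\sigma^2\in(0,\infty)$, both $\Adm(\mu)$ and $\Vr(\mu)$ lie between
\[
\max\Big\{\sigma^2I,\ \frac{\tau}{264\,\sigma}\Big\}
\qquad\text{and}\qquad
C\,(\tau^2I)^2 .
\]
The following statements are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\Adm(\mu)<\infty$.
\item[\textup{(ii)}] $\Vr(\mu)<\infty$.
\item[\textup{(iii)}] There is $C_\mu<\infty$ such that $\inf_{\theta\in\Theta}R(\theta;\Pi_\Theta)\le C_\mu R^*(\Theta)$ for all $d$ and $\Theta$.
\item[\textup{(iv)}] $I<\infty$ and $\tau<\infty$.
\end{enumerate}
\end{theorem}

The lower bound is at least $(\tau^2I)^{1/3}/42$. Both factors are therefore polynomially equivalent to the single scale-free quantity $\tau^2I$. Table~\ref{tab:examples} lists some examples. In the table, $\xi$ has a smooth symmetric density supported in $[-\frac12,\frac12]$ with finite Fisher information, and the summands are independent.

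\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
Noise & $I<\infty$ & $\tau<\infty$ & $\Adm(\mu)<\infty$\\ \hline
Gaussian, Laplace, logistic & yes & yes & yes\\
Rademacher $+\,\xi$ & yes & yes & yes\\
Uniform, Rademacher, centered exponential & no & yes & no\\
Student $t_\nu$, $\nu>2$ & yes & no & no\\
$W+\xi$, with $\P(W=\pm2^k)\propto e^{-4^k}$ for $k\ge1$ & yes & no & no
\end{tabular}
\caption{The law in the second row has disconnected support. The law in the last row is sub-Gaussian, but its support has arbitrarily long gaps.}
\label{tab:examples}
\end{table}

For regular noise the order of the factors can be identified. We say that $\mu$ has Poincar\'e constant at most $C_P$ if $\Var u(Z_1)\le C_P\,\E u'(Z_1)^2$ for all Lipschitz $u$.

\begin{corollary}\label{cor:logconcave}
If $\mu$ has Poincar\'e constant at most $C_P$, then $\Vr(\mu)\le1+C_PI$ and $\Adm(\mu)\le8(1+C_PI)$. If $\mu$ is log-concave, then
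\[
\sigma^2I\le\Vr(\mu)\le13\,\sigma^2I,\qquad \sigma^2I\le\Adm(\mu)\le104\,\sigma^2I .
\]
\end{corollary}

For log-concave noise, then, a line is the worst convex set up to a constant. No constraint allows a uniform improvement of larger order than the one already available over the sample mean.

\subsection{Related literature}

The notion of admissibility up to a constant is due to \citet{Chatterjee14}. \citet{CGZ17} extended his theorem to penalized estimators and made the constant explicit. \citet{KPR23} proved that the variance of the LSE is bounded by the minimax risk, and deduced admissibility by finding a parameter of zero bias with Brouwer's theorem. Lemma~\ref{lem:center} adapts their argument to unbounded sets.

The closest non-Gaussian statement we know is a remark of \citet{KPR23}. For noise with Lipschitz concentration, it bounds the variance of the LSE by the minimax risk \emph{under Gaussian noise}. As the authors point out, this can exceed the minimax risk under the actual noise. Theorem~\ref{thm:main} settles when the comparison with the actual noise holds. Recent work relating projections to minimax and Bayes risks, such as \citet{PZ26} and \citet{Zadik26}, treats Gaussian noise.

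Heavy tails are known to slow the worst-case rate of the LSE \citep{HW19}. The Gaussian counterexample to minimaxity in \citet{Chatterjee14} also ties a scalar parameter to many small nuisance coordinates. Such results locate \emph{some} bad parameter. Theorem~\ref{thm:example} makes every parameter bad, which is impossible under Gaussian noise.

The tail condition \eqref{eq:tail} is not new. In an equivalent form, \citet{BG99} showed that it characterizes the Poincar\'e inequality for convex functions on the line, and they related it to discrete Poincar\'e inequalities. Lemma~\ref{lem:discrete} is a version of their result, proved here in the form we need.

\subsubsection{The Gaussian argument and its limits}

Chatterjee takes as a prior the law of the maximizer of a Gaussian process over a subset of $\Theta$. We follow him in generating the prior from the noise. The existing analyses of such priors use Gaussian concentration, together with bounds on likelihood ratios between shifts of the noise. Neither is available under Theorem~\ref{thm:main}(iv). The tails may be exponential. If $\mu$ has compact support, every nonzero shift has infinite Kullback--Leibler and $\chi^2$ divergence from $\mu$.

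We use Hellinger distances instead. One of our two lower bounds combines a Poincar\'e inequality with the Cram\'er--Rao bound; see \citet{KO25} for a related link between Poincar\'e constants and Gaussian channels. The other is a coordinatewise argument in the manner of \citet{Assouad83}. Neither suffices alone when the support of $\mu$ has gaps. The main new step, Proposition~\ref{prop:variance}, shows that together they always do.

\section{Comparing least squares with arbitrary estimators}\label{sec:analysis}

We first record the obstruction coming from the Fisher information. The rest of the section develops the upper bound in Theorem~\ref{thm:main}.

\subsection{Large Fisher information}\label{sec:fisher}

The following fact is classical in substance; see \citet{Stone74}. We include a proof because we need it in mean square and for arbitrary $\mu$.

\begin{proposition}\label{prop:fisher}
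Let $0<K<\sigma^2I$, and let $\Theta=\{(t,\dots,t):t\in\R\}\subseteq\R^d$. Then $R(\theta;\Pi_\Theta)=V(\theta)=\sigma^2$ for all $\theta\in\Theta$. If $d$ is large enough, some estimator $\delta$ satisfies $\sup_{\theta\in\Theta}R(\theta;\delta)\le\sigma^2/K$.
\end{proposition}

\subsection{The projected noise as a prior}\label{sec:prior}

The diverging-noise limit also suggests the prior. In that limit, the LSE over a polytope is a random vertex whose law does not depend on the parameter, and the data carry no information. If the parameter is drawn from the same law, the Bayes risk is the variance of that law, and the LSE has exactly twice this risk on average. We carry this comparison over to a fixed noise level.

Fix $\theta_0\in\Theta$, and let $X$ be an independent copy of $Z$. For $\lambda\in(0,1]$, define
\[
T=\Pi_\Theta(\theta_0+X),\qquad
\vartheta_\lambda=\theta_0+\lambda(T-\theta_0)\in\Theta,\qquad
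\Bayes_\lambda=\inf_\delta\E R(\vartheta_\lambda;\delta).
\]
Thus $\Var T=V(\theta_0)$, and $\Bayes_\lambda$ is the Bayes risk of the prior $\vartheta_\lambda$.

\begin{lemma}\label{lem:center}
There is $\theta_0\in\Theta$ such that $\E R(\vartheta_\lambda;\Pi_\Theta)\le8V(\theta_0)$ for all $\lambda\in(0,1]$.
\end{lemma}

It remains to bound the Bayes risk from below. For the rest of this section, assume that $I$ and $\tau$ are finite, and set
\[
\lambda=\frac1{9\tau\sqrt I}.
\]
By \eqref{eq:sigma-tau} and $\sigma^2I\ge1$, we have $\lambda<1$.

\begin{theorem}\label{thm:bayes}
There is a universal constant $C$ such that $V(\theta_0)\le C(\tau^2I)^2\,\Bayes_\lambda$ for every $d$, $\Theta$ and $\theta_0\in\Theta$.
\end{theorem}

\subsubsection{Two lower bounds on the Bayes risk}

Finite Fisher information lets us split a small uniform component off each noise coordinate.

\begin{lemma}\label{lem:split}
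Let $\ell=1/(2\sqrt I)$. One can write $X_i=W_i+B_iU_i$, where the pairs $L_i=(W_i,B_i)\in\R\times\{0,1\}$ are i.i.d., and $U_1,\dots,U_d$ are i.i.d.\ uniform on $[-\ell/2,\ell/2]$ and independent of $L=(L_1,\dots,L_d)$. Moreover, the number $\rho\ge0$ defined by $\rho^2=\Var\E[X_1\mid L_1]/\sigma^2$ satisfies
\[
1-\rho\ge\frac1{192\,\sigma^2I}.
\]
\end{lemma}

We measure the randomness of $T$ in two ways:
\[
\Vloc=\E\Var(T\mid L),\qquad
\Vdiag=\sum_{i=1}^d\E\Var(T_i\mid X_{-i}),
\]
where $X_{-i}$ omits the $i$th coordinate. The first is the variance caused by small simultaneous movements of the noise. The second counts only the response of each coordinate of $T$ to its own noise coordinate. No estimator can remove either part.

\begin{proposition}\label{prop:two}
We have $\Bayes_\lambda\ge\lambda^2\Vloc/2$ and $\Bayes_\lambda\ge\lambda^2\Vdiag/6$.
\end{proposition}

\begin{remark}[Both bounds are needed]
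If $\Theta$ is the line of Proposition~\ref{prop:fisher}, then $\Var T=\sigma^2$ while $\Vdiag=\sigma^2/d$. If $\mu$ gives no mass to $(-a,a)$, $\Theta=[-a,a]^d$ and $\theta_0=0$, then $T$ is the vertex selected by the signs of $X$. In this case $\Vloc=0$ and $\Vdiag=\Var T$.
\end{remark}

\subsubsection{A variance inequality for convex gradients}

For a general map of $X$, both $\Vloc$ and $\Vdiag$ can vanish while the variance is large. The projection avoids this because it is the gradient of a convex function.

\begin{proposition}\label{prop:variance}
With $\beta=1+521\tau^2/\sigma^2$,
\[
\Var T\le\frac{4\Vloc+6\beta\Vdiag}{1-\rho}.
\]
\end{proposition}

The idea is as follows. Small $\Vdiag$ forces the convex potential to be nearly affine in each coordinate separately. Its gradient is then nearly multilinear, and a multilinear function of $X$ must respond to the uniform components. The next lemma makes this last step quantitative, with no loss in the dimension or the degree. We write $\E_i$ for integration over $(L_i,U_i)$ alone.

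\begin{lemma}\label{lem:hoeffding}
For a square-integrable function $\varphi$ of $X$, let
\[
\Gamma_i=\sigma^{-2}\,\E_i[\varphi X_i],\qquad r_i=\varphi-\E_i\varphi-\Gamma_iX_i
\]
be the slope and the residual of its linear regression on $X_i$. Then $\Gamma=(\Gamma_1,\dots,\Gamma_d)$ satisfies
\[
(1-\rho)\Var\Gamma\le\E\Var(\Gamma\mid L)+\sigma^{-2}\sum_{i=1}^d\E r_i^2 .
\]
\end{lemma}

\begin{remark}[Penalized estimators]
The upper bounds use four properties of the map $S=\Pi_\Theta$. It takes values in $\Theta$. It is the gradient of a convex function. Both $S$ and $\mathrm{Id}-S$ are $1$-Lipschitz. Finally, there is $a\in\Theta$ with $\langle y-S(y),S(y)-a\rangle\ge0$ for all $y$. All four hold for the minimizer of $\frac12\|y-\nu\|^2+g(\nu)$ over $\nu\in\Theta$, provided that $g$ is convex, lower semicontinuous and attains a finite minimum over $\Theta$ at some point $a$. The upper bounds therefore cover such estimators, including the lasso.
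\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of results in Section~\ref{sec:example}}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Chebyshev's inequality, $0<p<2\sigma^2/t^2<1/4$. Hence $m\ge1$ and $1/4\le mp\le1/2$. Let $M$ and $M'$ be the largest noise values in the second and third blocks, and let $Z_0$ be the first noise coordinate. Then
\[
\P(M'\le x)\ge1-mp\ge\tfrac12,\qquad
\P(M>x+t)\ge1-e^{-mp/2}\ge\tfrac19,\qquad
\P(|Z_0|\le2\sigma)\ge\tfrac34 .
\]
The three events are independent, so their intersection $E$ has probability at least $1/24$.

Fix $\theta\in\Theta$ and let $\nu=\Pi_\Theta(\theta+Z)$. We claim that $\nu\in F_+$ on $E$. Otherwise, a representation of $\nu$ as a convex combination of vertices gives positive weight to some $v_j^-$. Let $k$ be an index at which $M$ is attained, and put $w=v_k^+-v_j^-$. Then $\nu+\varepsilon w\in\Theta$ for small $\varepsilon>0$, so optimality of $\nu$ gives $\langle\theta+Z-\nu,w\rangle\le0$. On the other hand, the squared diameter of $\Theta$ is $4s^2+2\sigma^2$, and $s\ge\sigma$. Therefore, on $E$,
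\[
\langle\theta+Z-\nu,w\rangle
\ge2sZ_0+\sigma(M-M')-(4s^2+2\sigma^2)
\ge\sigma t-10s^2=s^2>0 .
\]
This contradiction proves the claim. Exchanging the two blocks gives the same bound for $F_-$.

The first coordinate $\nu_0$ of $\nu$ thus equals each of $\pm s$ with probability at least $1/24$. For every $b\in\R$,
\[
\E(\nu_0-b)^2\ge\frac{(s-b)^2+(s+b)^2}{24}\ge\frac{s^2}{12}=\frac{\sigma t}{132}.
\]
This bounds $V(\theta)$ from below. Finally, the last $2m$ coordinates of $\theta$ form $\sigma$ times a probability vector, so their norm is at most $\sigma$. Hence $R(\theta;\delta_0)\le2\sigma^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Choose $\varepsilon>0$ with $(1+\varepsilon)^{-\alpha}>1/2$. For all large $x$, Theorem~\ref{thm:example} applies with $t=\varepsilon x$. Its polytope lies in dimension at most $1+1/p\sim x^\alpha/c$. Take $x=(cd/2)^{1/\alpha}$, and pad the polytope and $\delta_0$ with zero coordinates to reach dimension $d$. The ratio of the two risk bounds is $\varepsilon x/(264\sigma)$.
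\end{proof}

\subsection{Proofs of results in Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Theta$ and $\delta$ satisfy
\begin{equation}\label{eq:dominate}
\inf_{\theta\in\Theta}V(\theta)>0
\qquad\text{and}\qquad
\inf_{\theta\in\Theta}V(\theta)\ge K\sup_{\theta\in\Theta}R(\theta;\delta).
\end{equation}
Then $\Adm(\mu)$, $\Vr(\mu)$ and any constant $C_\mu$ in (iii) are at least $K$.

Proposition~\ref{prop:fisher} gives \eqref{eq:dominate} for every $K<\sigma^2I$. If $11\sigma\le t<\tau$, then one of the two inequalities in \eqref{eq:tail} fails at some $x\ge0$. After a reflection if necessary, Theorem~\ref{thm:example} gives \eqref{eq:dominate} with $K=t/(264\sigma)$. If $\tau\le11\sigma$, then $\tau/(264\sigma)<1\le\sigma^2I$ and nothing more is needed. This proves the lower bounds, and shows that each of (i), (ii) and (iii) implies (iv).

Now assume (iv). Since $\Bayes_\lambda\le R^*(\Theta)$, Theorem~\ref{thm:bayes} gives $\Vr(\mu)\le C(\tau^2I)^2$. Next choose $\theta_0$ as in Lemma~\ref{lem:center}. For every estimator $\delta$,
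\[
\E R(\vartheta_\lambda;\Pi_\Theta)\le8V(\theta_0)\le8C(\tau^2I)^2\,\E R(\vartheta_\lambda;\delta).
\]
The left side is finite. Hence $R(\theta;\Pi_\Theta)\le8C(\tau^2I)^2R(\theta;\delta)$ for some $\theta\in\Theta$, which bounds $\Adm(\mu)$. Finally, (i) implies (iii) directly from the definitions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logconcave}]
We may assume $I<\infty$. The Poincar\'e inequality tensorizes, and $\vartheta_1=T$ is a $1$-Lipschitz function of $X$. By Lemmas~\ref{lem:info}(ii) and~\ref{lem:reduce} below, $\Bayes_1\ge V(\theta_0)/(1+C_PI)$. The preceding proof, with this bound in place of Theorem~\ref{thm:bayes}, gives the first two claims. A log-concave law on $\R$ has Poincar\'e constant at most $12\sigma^2$ \citep{Bobkov99}. The remaining claims follow from $\sigma^2I\ge1$ and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:fisher}}

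\begin{proof}[Proof of Proposition~\ref{prop:fisher}]
Every coordinate of the LSE equals the sample mean $\bar Y$, which gives the first claim. For the second, we use the variational formula of \citet[Section~4.4]{Huber81}, valid for every law:
\[
I=\sup\Big\{\frac{(\E\psi'(Z_1))^2}{\E\psi(Z_1)^2}:\ \psi\in C_c^1(\R),\ \E\psi(Z_1)^2>0\Big\}.
\]
Choose $\psi$ for which the ratio exceeds $K/\sigma^2$. Put $a=\E\psi'(Z_1)\ne0$ and $b=\E\psi(Z_1)$. Let every coordinate of $\delta(Y)$ equal the one-step estimate
\[
\hat t=\bar Y+\frac1{ad}\sum_{i=1}^d\big(\psi(Y_i-\bar Y)-b\big).
\]
At $\theta=(t,\dots,t)$, the fundamental theorem of calculus gives
\[
\hat t-t=\frac1{ad}\sum_{i=1}^d\big(\psi(Z_i)-b\big)+\bar Z\eta_d,
\qquad
\eta_d=1-\frac1{ad}\sum_{i=1}^d\int_0^1\psi'(Z_i-u\bar Z)\,du .
\]
The variables $\eta_d$ are uniformly bounded. They tend to zero in probability, by the law of large numbers and the uniform continuity of $\psi'$. The variables $d\bar Z^2$ are uniformly integrable, because they converge in law to $\sigma^2\chi_1^2$ and all have mean $\sigma^2$. Hence $\E[d\bar Z^2\eta_d^2]\to0$. The risk $d\,\E(\hat t-t)^2$ does not depend on $t$, and it converges to $\Var\psi(Z_1)/a^2<\sigma^2/K$.
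\end{proof}

\subsection{Proofs of results in Section~\ref{sec:prior}}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
Translate so that $0\in\Theta$. The map $M(\theta)=\E\Pi_\Theta(\theta+Z)$ is continuous and takes values in $\Theta$. Let $r^2=2d\sigma^2$. The map
\[
\theta\mapsto\frac{r\,M(\theta)}{\max\{r,\|M(\theta)\|\}}
\]
sends the compact convex set $\Theta\cap\{\|\theta\|\le r\}$ into itself. By Brouwer's theorem it has a fixed point $\theta_0$.

Write $e=\Pi_\Theta(\theta_0+Z)-\theta_0$, $b=\E e$ and $R_0=\E\|e\|^2$. We claim that $\|b\|^2\le R_0/2$. If $b\neq0$, then $\|\theta_0\|=r$ and $b$ is a positive multiple of $\theta_0$. The optimality condition for the projection, tested at the point $0$, reads $\langle Z-e,\theta_0+e\rangle\ge0$. Taking expectations and using $\E Z=0$ gives
\[
r\|b\|=\langle b,\theta_0\rangle\le\E\langle Z,e\rangle\le\sqrt{d\sigma^2R_0}.
\]
This proves the claim. Since $R_0=V(\theta_0)+\|b\|^2$, we obtain $R_0\le2V(\theta_0)$.

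The error at $\theta$ equals $Z-(\mathrm{Id}-\Pi_\Theta)(\theta+Z)$, which is $1$-Lipschitz in $\theta$. Hence $R(\theta;\Pi_\Theta)\le2R_0+2\|\theta-\theta_0\|^2$. As $\E\|\vartheta_\lambda-\theta_0\|^2=\lambda^2R_0$, the average risk is at most $4R_0\le8V(\theta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Propositions~\ref{prop:two} and~\ref{prop:variance} and Lemma~\ref{lem:split} give
\[
V(\theta_0)\le192\,\sigma^2I\,(8+36\beta)\,\lambda^{-2}\,\Bayes_\lambda .
\]
By \eqref{eq:sigma-tau}, $1\le\beta\le527\tau^2/\sigma^2$. Also $\lambda^{-2}=81\tau^2I$. The claim follows.
\end{proof}

\subsubsection{Proofs of the two lower bounds}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Partition $\R$ into intervals $J_k$ of length $\ell$, and let $f_k=\inf_{J_k}f$. By Cauchy--Schwarz, $\int|f'|\le\sqrt I$. Therefore
\[
p:=\ell\sum_kf_k\ge\sum_k\Big(\int_{J_k}f-\ell\int_{J_k}|f'|\Big)\ge1-\ell\sqrt I=\tfrac12 .
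\]
With probability $\ell f_k$, let $W_i$ be the midpoint of $J_k$ and set $B_i=1$. With the remaining probability, draw $W_i$ from the density proportional to $f-\sum_kf_k\mathbf 1_{J_k}$ and set $B_i=0$. Then $W_i+B_iU_i$ has density $f$. Moreover,
\[
\sigma^2(1-\rho^2)=\E\Var(X_1\mid L_1)=\frac{p\,\ell^2}{12}\ge\frac1{96I},
\]
and $1-\rho\ge(1-\rho^2)/2$.
\end{proof}

For a bounded Borel function $G:\R^d\to\R$, write
\[
m_G(\theta)=\E G(\theta+Z),\qquad s_G^2(\theta)=\Var G(\theta+Z).
\]
Both lower bounds rest on the following reduction.

\begin{lemma}\label{lem:reduce}
Let $\vartheta$ be a square-integrable random vector independent of $Z$, and let $c>0$. Suppose that $\Var m_G(\vartheta)\le c\,\E s_G^2(\vartheta)$ for every bounded Borel $G$. Then, for every Borel $G$ and every $i$,
\[
\E\big(G(\vartheta+Z)-\vartheta_i\big)^2\ge\frac{\Var\vartheta_i}{1+c}.
\]
\end{lemma}

\begin{proof}
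For bounded $G$, the left side equals $\E(m_G(\vartheta)-\vartheta_i)^2+\E s_G^2(\vartheta)$. This is at least
\[
\Var\big(\vartheta_i-m_G(\vartheta)\big)+c^{-1}\Var m_G(\vartheta)\ge\frac{\Var\vartheta_i}{1+c},
\]
by the triangle inequality for standard deviations and Cauchy--Schwarz. For general $G$, we may assume that the left side is finite. Truncate $G$ and apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Write $\vartheta=\vartheta_\lambda$, a $\lambda$-Lipschitz function of $X$. Let $G$ be bounded.

\emph{First bound.} Condition on $L$. Then $\vartheta$ is a $1$-Lipschitz function of $U$, which is uniform on a cube of side $\ell$. By Lemma~\ref{lem:info}(ii), the function $U\mapsto m_G(\vartheta)$ is Lipschitz, and its gradient has squared norm at most $Is_G^2(\vartheta)$ almost everywhere. The cube has Poincar\'e constant $\ell^2/\pi^2$, and $I\ell^2/\pi^2\le1$. Thus Lemma~\ref{lem:reduce} applies conditionally on $L$ with $c=1$. For any estimator $\delta$,
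\[
\E\big[(\delta_i(\vartheta+Z)-\vartheta_i)^2\mid L\big]\ge\frac{\lambda^2}2\Var(T_i\mid L).
\]
Take expectations and sum over $i$.

\emph{Second bound.} Fix $i$ and condition on $X_{-i}$. Regard $\vartheta=\vartheta(X_i)$ as a function of $X_i$, and let $(X_i,X_i')$ be the pair from Lemma~\ref{lem:discrete}. Then
\[
I\,\|\vartheta(X_i)-\vartheta(X_i')\|^2\le I\lambda^2(9\tau)^2=1 .
\]
Lemmas~\ref{lem:discrete} and~\ref{lem:info}(i) give, conditionally on $X_{-i}$,
\[
\Var m_G(\vartheta)
\le3\cdot\tfrac23\,\E\big[s_G^2(\vartheta(X_i))+s_G^2(\vartheta(X_i'))\big]
\le2\big(1+\tfrac87\big)\E s_G^2(\vartheta)
\le5\,\E s_G^2(\vartheta).
\]
Apply Lemma~\ref{lem:reduce} with $c=5$ to the $i$th coordinate of $\delta$:
\[
\E\big[(\delta_i(\vartheta+Z)-\vartheta_i)^2\mid X_{-i}\big]\ge\frac{\lambda^2}6\Var(T_i\mid X_{-i}).
\]
Again take expectations and sum over $i$.
\end{proof}

\subsubsection{Proof of the variance inequality}

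\begin{proof}[Proof of Lemma~\ref{lem:hoeffding}]
All norms of random variables in this proof are $L^2$ norms.

\emph{One coordinate.} Let $H$ be the space of square-integrable functions of $(L_1,U_1)$, and let $H_0$ be its subspace of mean zero. Put $e=X_1/\sigma$. Consider three orthogonal projections on $H$: the conditional expectation $P$ given $L_1$, the projection $Q$ onto the span of $e$, and the projection $N$ onto the orthogonal complement of $\{1,e\}$. Each preserves $H_0$, and $Q+N=\mathrm{Id}$ on $H_0$.

Since $\|Pe\|=\rho$, we have $|\langle Pg,Qg\rangle|\le\rho\|Pg\|\|Qg\|$. Hence
\[
\|(P+Q)g\|^2\le(1+\rho)\big(\|Pg\|^2+\|Qg\|^2\big)=(1+\rho)\langle g,(P+Q)g\rangle .
\]
It follows that $\|P+Q\|\le1+\rho$. As quadratic forms,
\begin{equation}\label{eq:angle}
P\le\rho\,\mathrm{Id}+N\qquad\text{on }H_0 .
\end{equation}

\emph{Tensorization.} We use the orthogonal decomposition $H^{\otimes d}=\bigoplus_{S\subseteq\{1,\dots,d\}}H_S$ of \citet{Hoeffding48}. Here $H_S$ has the factor $H_0$ in the coordinates of $S$ and the constants elsewhere. Let $P_j$ and $N_j$ act in coordinate $j$. The conditional expectation given $L$ is $\mathbf P=P_1\cdots P_d$. All these operators preserve each $H_S$.

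Let $S\neq\emptyset$ and $F\in H_S$. For each $j\in S$, \eqref{eq:angle} gives $\|\mathbf PF\|^2\le\|P_jF\|^2\le\rho\|F\|^2+\|N_jF\|^2$. Averaging over $j$,
\begin{equation}\label{eq:level}
\|\mathbf PF\|^2\le\rho\|F\|^2+\frac1{|S|}\sum_{j\in S}\|N_jF\|^2 .
\end{equation}

\emph{Summation.} Define $D_iF=\E_i[FX_i/\sigma]$, so that $\sigma\Gamma_i=D_i\varphi$. The operator $D_i$ is a contraction and commutes with $N_j$ for $j\ne i$. It maps $H_S$ into $H_{S\setminus\{i\}}$ if $i\in S$, and annihilates $H_S$ otherwise. Write $\varphi=\sum_S\varphi_S$. The nonconstant components of $\sigma\Gamma_i$ are then $D_i\varphi_S$, for $S\ni i$ with $|S|\ge2$. Applying \eqref{eq:level} to each of them,
\[
\sigma^2\Var\mathbf P\Gamma_i
\le\rho\,\sigma^2\Var\Gamma_i
+\sum_{S\ni i,\ |S|\ge2}\ \frac1{|S|-1}\sum_{j\in S\setminus\{i\}}\|N_j\varphi_S\|^2 .
\]
Now sum over $i$. A pair $(S,j)$ with $j\in S$ occurs for exactly $|S|-1$ values of $i$, which cancels the denominator. Since $N_j\varphi=r_j$, we obtain
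\[
\Var\E[\Gamma\mid L]\le\rho\Var\Gamma+\sigma^{-2}\sum_j\E r_j^2 .
\]
Add $\E\Var(\Gamma\mid L)$ to both sides and use the law of total variance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
The function
\[
\varphi(x)=\sup_{\nu\in\Theta}\Big\{\langle\theta_0+x,\nu\rangle-\tfrac12\|\nu\|^2\Big\}
\]
is convex and continuously differentiable, with $\nabla\varphi(x)=\Pi_\Theta(\theta_0+x)$. It grows at most quadratically, so $\varphi(X)$ is square-integrable. Define $\Gamma_i$ and $r_i$ as in Lemma~\ref{lem:hoeffding}.

Fix $i$, condition on $X_{-i}$, and write $\Var_i$ for the conditional variance. Let $b_i=\E_iT_i$. As a function of $X_i$, the difference $\varphi-b_iX_i$ is convex with derivative $T_i-b_i$. By \eqref{eq:convexPoincare} and the orthogonality of $r_i$ to $X_i$,
\[
\E_ir_i^2+\sigma^2(\Gamma_i-b_i)^2=\Var_i(\varphi-b_iX_i)\le521\,\tau^2\Var_iT_i .
\]
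Also $\E_i(T_i-\Gamma_i)^2=\Var_iT_i+(\Gamma_i-b_i)^2$. Taking expectations and summing over $i$ gives
\begin{equation}\label{eq:approx}
\sigma^{-2}\sum_i\E r_i^2+\E\|T-\Gamma\|^2\le\beta\Vdiag .
\end{equation}
Since $\E\Var(\Gamma\mid L)\le2\Vloc+2\E\|T-\Gamma\|^2$, Lemma~\ref{lem:hoeffding} and \eqref{eq:approx} yield
\[
(1-\rho)\Var\Gamma\le2\Vloc+2\beta\Vdiag .
\]
Finally, $\Var T\le2\Var\Gamma+2\E\|T-\Gamma\|^2\le2\Var\Gamma+2\beta\Vdiag$, and $1-\rho\le1$.
\end{proof}

\section{Conclusion}

Chatterjee's admissibility theorem holds for centered i.i.d.\ noise of finite variance exactly when the Fisher information and the tail scale are finite. If the Fisher information is infinite, least squares is beaten everywhere on a line by an arbitrarily large factor. If the tail scale is infinite, the same happens on a polytope whose faces are selected by extreme noise values. In all other cases, a prior generated by projecting the noise rules out large uniform improvements on every convex set.

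The characterization is complete, but the constants are not sharp. For general noise, our bounds are of order $(\tau^2I)^{1/3}$ and $(\tau^2I)^2$; we identify the exact order for log-concave noise. We also do not determine the optimal constant for Gaussian noise, which was asked for by \citet{Chatterjee14}.

\appendix
\section{Two auxiliary inequalities}\label{sec:aux}

The first lemma is a discrete Poincar\'e inequality in the spirit of \citet{BG99}.

\begin{lemma}\label{lem:discrete}
Suppose that $\tau<\infty$. There is a pair of real random variables $(\zeta,\zeta')$ such that $\zeta\sim\mu$, the law of $\zeta'$ is at most $\frac87\mu$, $|\zeta-\zeta'|\le9\tau$, and
\[
\Var u(\zeta)\le3\,\E\big(u(\zeta)-u(\zeta')\big)^2\qquad\text{for all }u\in L^2(\mu).
\]
In particular, every differentiable convex $u\in L^2(\mu)$ satisfies
\begin{equation}\label{eq:convexPoincare}
\Var u(\zeta)\le521\,\tau^2\,\E u'(\zeta)^2 .
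\end{equation}
\end{lemma}

\begin{proof}
Let $w=3\tau$, so that each tail probability drops by a factor of at least $8$ over a distance $w$. Define
\[
A_0=[-w,w],\qquad A_k=(kw,(k+1)w],\qquad A_{-k}=-A_k\qquad(k\ge1),
\]
and put $p_k=\mu(A_k)$. For $k\neq0$, let $k^*$ be the neighbor of $k$ closer to zero, and set $0^*=0$. For $k\ge1$,
\[
\mu\big(((k-1)w,kw]\big)\ge7\,\mu\big((kw,\infty)\big)\ge7p_k,
\]
and similarly on the negative half-line. Hence
\begin{equation}\label{eq:children}
\sum_{k\ne0:\ k^*=j}p_k\le\frac{p_j}7\qquad\text{for every }j.
\end{equation}
Given $\zeta\in A_k$, draw $\zeta'$ from $\mu(\,\cdot\mid A_{k^*})$. Then $|\zeta-\zeta'|\le3w=9\tau$. By \eqref{eq:children}, the law of $\zeta'$ is at most $\frac87\mu$.

Let $a_k$ be the mean of $u$ under $\mu(\,\cdot\mid A_k)$, with $a_k=0$ if $p_k=0$. Subtracting a constant from $u$, we may assume $a_0=0$. The function $\bar u(\zeta)=\E[u(\zeta')\mid\zeta]$ equals $a_{k^*}$ on $A_k$. By \eqref{eq:children}, in $L^2(\mu)$,
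\[
\|\bar u\|^2=\sum_{k\ne0}p_ka_{k^*}^2\le\frac17\sum_jp_ja_j^2\le\frac17\|u\|^2 .
\]
By Jensen's inequality, $\|u-\bar u\|^2\le\E(u(\zeta)-u(\zeta'))^2$. The first claim follows from $\|u-\bar u\|\ge(1-7^{-1/2})\|u\|$ and $(1-7^{-1/2})^{-2}<3$.

For convex $u$, we have $(u(\zeta)-u(\zeta'))^2\le81\tau^2\big(u'(\zeta)^2+u'(\zeta')^2\big)$. Since $3\cdot81\cdot\frac{15}7<521$, this gives \eqref{eq:convexPoincare}.
\end{proof}

The second lemma is a standard Hellinger form of the information inequality; compare \citet{IH81}.

\begin{lemma}\label{lem:info}
Suppose that $I<\infty$, and let $G:\R^d\to\R$ be bounded and Borel.
\begin{enumerate}
\item[\textup{(i)}] If $I\|\theta-\theta'\|^2\le1$, then $\big(m_G(\theta)-m_G(\theta')\big)^2\le\frac23\big(s_G^2(\theta)+s_G^2(\theta')\big)$.
\item[\textup{(ii)}] The function $m_G$ is Lipschitz, and for every $\theta$,
\[
\limsup_{\theta'\to\theta}\frac{|m_G(\theta')-m_G(\theta)|}{\|\theta'-\theta\|}\le\sqrt I\,s_G(\theta).
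\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the derivative of $\sqrt{f+\varepsilon}$ has squared $L^2(\R)$ norm at most $I/4$. Integrating this derivative and letting $\varepsilon\to0$ gives
\[
\int\big(\sqrt{f(x+t)}-\sqrt{f(x)}\big)^2dx\le\frac{It^2}4 .
\]
Let $p$ and $p'$ be the densities of $\theta+Z$ and $\theta'+Z$. Squared Hellinger distance is subadditive over products, so
\[
h^2:=\int\big(\sqrt p-\sqrt{p'}\big)^2\le\frac I4\|\theta-\theta'\|^2 .
\]
Put $\Delta=m_G(\theta)-m_G(\theta')$. For every constant $c$,
\[
\Delta=\int(G-c)\big(\sqrt p+\sqrt{p'}\big)\big(\sqrt p-\sqrt{p'}\big).
\]
With $c=0$, Cauchy--Schwarz gives $|\Delta|\le2h\sup|G|$. Thus $m_G$ is Lipschitz. The same holds for $m_{G^2}$, so $s_G$ is continuous. With $c=(m_G(\theta)+m_G(\theta'))/2$, Cauchy--Schwarz gives
\[
\Delta^2\le2h^2\Big(s_G^2(\theta)+s_G^2(\theta')+\frac{\Delta^2}2\Big),
\qquad\text{that is,}\qquad
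(1-h^2)\Delta^2\le2h^2\big(s_G^2(\theta)+s_G^2(\theta')\big).
\]
For (i), use $h^2\le1/4$. For (ii), divide by $\|\theta-\theta'\|^2$ and let $\theta'\to\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Al-Ghattas(2026)]{AlGhattas26}
O.~Al-Ghattas. Risk reversal for least squares estimators under nested convex constraints. arXiv:2601.16041, 2026.

\bibitem[Assouad(1983)]{Assouad83}
P.~Assouad. Deux remarques sur l'estimation. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 296:1021--1024, 1983.

\bibitem[Bobkov(1999)]{Bobkov99}
S.~G. Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.}, 27:1903--1921, 1999.

\bibitem[Bobkov and G\"otze(1999)]{BG99}
S.~G. Bobkov and F.~G\"otze. Discrete isoperimetric and Poincar\'e-type inequalities. \emph{Probab. Theory Related Fields}, 114:245--277, 1999.

\bibitem[Chatterjee(2014)]{Chatterjee14}
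S.~Chatterjee. A new perspective on least squares under convex constraint. \emph{Ann. Statist.}, 42:2340--2381, 2014.

\bibitem[Chen et~al.(2017)]{CGZ17}
X.~Chen, A.~Guntuboyina, and Y.~Zhang. A note on the approximate admissibility of regularized estimators in the Gaussian sequence model. arXiv:1703.00542, 2017.

\bibitem[Han and Wellner(2019)]{HW19}
Q.~Han and J.~A. Wellner. Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.}, 47:2286--2319, 2019.

\bibitem[Hoeffding(1948)]{Hoeffding48}
W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.}, 19:293--325, 1948.

\bibitem[Huber(1981)]{Huber81}
P.~J. Huber. \emph{Robust Statistics}. Wiley, 1981.

\bibitem[Ibragimov and Has'minskii(1981)]{IH81}
I.~A. Ibragimov and R.~Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.

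\bibitem[Klartag and Ordentlich(2025)]{KO25}
B.~Klartag and O.~Ordentlich. The strong data processing inequality under the heat flow. \emph{IEEE Trans. Inform. Theory}, 2025.

\bibitem[Kur et~al.(2023)]{KPR23}
G.~Kur, E.~Putterman, and A.~Rakhlin. On the variance, admissibility, and stability of empirical risk minimization. \emph{Advances in Neural Information Processing Systems}, 36, 2023. Extended version: arXiv:2305.18508.

\bibitem[Pathak and Zhivotovskiy(2026)]{PZ26}
R.~Pathak and N.~Zhivotovskiy. Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes. arXiv:2603.02714, 2026.

\bibitem[Stone(1974)]{Stone74}
C.~J. Stone. Asymptotic properties of estimators of a location parameter. \emph{Ann. Statist.}, 2:1127--1137, 1974.

\bibitem[Zadik(2026)]{Zadik26}
I.~Zadik. A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321, 2026.

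\end{thebibliography}

\end{document}
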